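# Inner models with indestructible supercompact cardinals, without Boolean ultrapowers or cardinal arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apter, Gitman and Hamkins proved that a supercompact cardinal yields inner models, closed under sequences of any prescribed length, with a Laver indestructible supercompact cardinal. We give an elementary proof: choose a descending sequence of conditions and collapse its Skolem hull. The argument applies to all superfriendly forcing. We also give a short proof of their theorem on iterating lifted embeddings, and remove a genericity hypothesis that they asked about.

## 1. Introduction

An *inner model* is a transitive class model of ZFC containing all ordinals. A supercompact cardinal $\kappa$ is *indestructible* if it remains supercompact after every ${<}\kappa$-directed closed forcing. The main theorem of Apter, Gitman and Hamkins, in its strongest form, is the following.

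**Theorem 1** ([1, Theorems 8, 12 and 14]). *Suppose there is a supercompact cardinal. For every cardinal $\theta$ there is an inner model $W$ with $W^\theta\subseteq W$ in which some cardinal $\mu$ is indestructibly supercompact. One can also prescribe either $2^\mu=\mu^+$ or $2^\mu=\mu^{++}$ in $W$.*

This is an instance of a general theorem. Consider the game in which players I and II alternately choose the terms of a descending $(\gamma+1)$-sequence in a poset, with II moving at limits. The poset is *${\le}\gamma$-strategically closed* if II has a strategy that always lets her continue. Every ${\le}\gamma$-closed poset has this property. For an infinite cardinal $\gamma$, the property implies that the intersection of $\gamma$ dense open sets is dense, since I can enter one of them at each move.

A poset is *${<}\kappa$-superfriendly* if, for every $\gamma<\kappa$, it is ${\le}\gamma$-strategically closed below some condition.

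**Theorem 2** (cf. [1, Theorem 13]). *Let $\kappa$ be supercompact, let $\mathbb P$ be ${<}\kappa$-superfriendly, and let $\theta$ be an infinite cardinal. There are an inner model $N$, an elementary embedding $i:V\to N$, and an $N$-generic filter $G\subseteq i(\mathbb P)$ in $V$, such that $N$ and $N[G]$ are closed under $\theta$-sequences. In particular, the inner model $N[G]$ satisfies every sentence forced by $\mathbb P$.*

All classes below are definable from set parameters. As in [1], statements about their elementarity are schemes.

### Previous proofs

The proofs I know of are the three in [1].

1. The first uses the well-founded Boolean ultrapowers of Hamkins and Seabold [6]. As presented in [1], it gives Theorem 1 without the closure of $W$.
2. The second is the simplest previous proof of the full statement. It builds a filter generic over an entire $\lambda$-supercompactness ultrapower. This requires listing the ultrapower's dense sets in length $\lambda^+$. The count rests on Solovay's theorem that the singular cardinals hypothesis holds above a strongly compact cardinal [11]. The standard proof of that theorem uses, in turn, Silver's theorem on singular cardinals [7, Theorem 20.8].
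3. The third iterates a countable structure, following ideas of Friedman [4] and Schindler. It needs a stronger large cardinal hypothesis.

### What is new

We do not try to meet every dense set in the ultrapower. We meet only those obtained by applying images of ground-model functions to the conditions already chosen. The relevant functions form a set that is fixed *before* the embedding is chosen, so no cardinality has to be computed. We then discard the rest of the ultrapower.

The resulting proof of Theorem 2 uses the definition of supercompactness, the Tarski–Vaught test, the Mostowski collapse and the forcing theorem. It needs no Boolean-valued models, no iterated ultrapowers, and neither Solovay's nor Silver's theorem. Theorem 1 then follows from Laver's forcing theorem, which all the earlier proofs also use. Section 2 contains the whole argument.

The ingredients have precedents. Hulls of the kind used here are the seed hulls of Hamkins [5], and Tsaprounis [12] uses elementary chains of them. Conditions lying in the images of all ground-model dense open sets occur in [6] and in work on projections of Prikry forcing [2, 3]. The point here is to use the sequence of conditions under construction as the seed.

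Section 3 is independent of Section 2. It simplifies and strengthens the technical theorem behind the results of [1] on weakly iterable cardinals. The Hamkins–Seabold theorem for the wider class of *friendly* posets is neither used nor reproved here.

## 2. Proof of the main theorem

### Proof of Theorem 2

Let $A$ be the set of partial functions from $\theta^+$ to $\mathbb P$. Let $\mathcal F$ be the set of functions on $A$ whose values are dense open subsets of $\mathbb P$. Fix a cardinal $\lambda\ge\max(\kappa,\theta^+,|\mathcal F|)$ and an elementary embedding $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\lambda$ and $M^\lambda\subseteq M$.

By elementarity, $j(\mathbb P)$ is ${\le}\lambda$-strategically closed below some condition $p$ in $M$. The same holds in $V$, because $M^\lambda\subseteq M$.

**The conditions.** We play a descending sequence $\langle p_\alpha:\alpha<\theta^+\rangle$ below $p$, with II following her strategy. Record the play before stage $\alpha$ as
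$$s_\alpha=\{(j(\beta),p_\beta):\beta<\alpha\}.$$
This set is in $M$, and hence in $j(A)$. The sets $j(f)(s_\alpha)$ for $f\in\mathcal F$ are dense open in $j(\mathbb P)$, and there are at most $\lambda$ of them. So whenever I is to move, he can choose
$$p_\alpha\in\bigcap_{f\in\mathcal F}j(f)(s_\alpha).\tag{1}$$

**The model.** Let
$$X=\{\,j(f)(s_\alpha):\alpha<\theta^+,\ f\text{ any function with domain }A\,\}.$$
If $\beta<\alpha$, then $j(f)(s_\beta)=j(g)(s_\alpha)$, where $g(t)=f(t{\restriction}\beta)$. Thus any $\theta$ elements of $X$ can be represented using a common $\alpha$, and every sufficiently large $\alpha<\theta^+$ will do.

We have $X\prec M$ by the Tarski–Vaught test. Indeed, suppose
$$M\models\exists y\,\varphi\bigl(y,j(f_1)(s_\alpha),\dots,j(f_n)(s_\alpha)\bigr).$$
Choose $g$ on $A$ so that $g(t)$ witnesses $\exists y\,\varphi(y,f_1(t),\dots,f_n(t))$ whenever there is a witness. Then $j(g)(s_\alpha)$ is a witness in $X$.

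The class $X$ contains the range of $j$ and every $s_\alpha$, as constant functions and the identity show. It therefore contains every $p_\alpha=s_{\alpha+1}(j(\alpha))$.

Every subset of $X$ of size at most $\theta$ is an element of $X$. To see this, write a nonempty such subset as $y=\{j(f_\xi)(s_\alpha):\xi<\theta\}$ with $\alpha\ge\theta$, and put
$$h(t)=\{f_\xi(t):\xi\in\theta\cap\operatorname{dom}t\}.$$
Since $j(\theta)\cap\operatorname{dom}s_\alpha=j[\theta]$, we have $y=j(h)(s_\alpha)\in X$.

Let $\pi:X\to N$ be the Mostowski collapse, and let $i=\pi\circ j$. Then $i:V\to N$ is elementary, so $N$ is an inner model. For $y$ as above, $\pi(y)=\pi[y]$. Hence $N$ also contains all its subsets of size at most $\theta$, and so $N^\theta\subseteq N$.

**The generic filter.** Let $G$ be the filter on $i(\mathbb P)$ generated by the descending sequence $\langle\pi(p_\alpha):\alpha<\theta^+\rangle$. Suppose $D\in N$ is dense open in $i(\mathbb P)$. Write $\pi^{-1}(D)=j(f)(s_\alpha)$, where I moves at stage $\alpha$.

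This set is dense open in $j(\mathbb P)$. It is therefore unchanged if we replace by $\mathbb P$ each value of $f$ that is not a dense open subset of $\mathbb P$. So we may assume $f\in\mathcal F$, and (1) gives $\pi(p_\alpha)\in D$. Thus $G$ is $N$-generic.

Finally, given a $\theta$-sequence of elements of $N[G]$, choose a name in $N$ for each term. The sequence of names is in $N$, so the given sequence is in $N[G]$. ∎

### Proof of Theorem 1

We use Laver's theorem [10] in the same form as [1] does:

> If $\kappa$ is supercompact and $\gamma<\kappa$, there is a ${\le}\gamma$-closed poset $\mathbb L_\gamma$ forcing that $\kappa$ is indestructibly supercompact.

Here $\mathbb L_\gamma$ is Laver's iteration begun above $\gamma$. The starting point is immaterial, because changing a Laver function on a bounded subset of $\kappa$ leaves it a Laver function.

Let $\mathbb P$ be the disjoint sum of the $\mathbb L_\gamma$ for $\gamma<\kappa$, with different summands incompatible. This poset is ${<}\kappa$-superfriendly and forces that $\kappa$ is indestructibly supercompact. We may assume that $\theta$ is infinite. Apply Theorem 2, and take $W=N[G]$ and $\mu=i(\kappa)$.

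To obtain $2^\mu=\mu^+$, follow each $\mathbb L_\gamma$ by $\operatorname{Add}(\kappa^+,1)$, which forces $2^\kappa=\kappa^+$. To obtain $2^\mu=\mu^{++}$, follow this in turn by $\operatorname{Add}(\kappa,\kappa^{++})$. The additional forcings are ${<}\kappa$-directed closed, so the summands remain ${\le}\gamma$-closed and $\kappa$ remains indestructibly supercompact. ∎

**Remark.** The embedding $i$ fixes $V_\kappa$ pointwise, since $j$ does and $V_\kappa$ is a transitive subset of $X$. So the forced statements in Theorem 2 may have parameters in $V_\kappa$, as in [1].

## 3. The iteration of a lift is a lift of the iteration

The class-forcing results of [1], such as the inner model with a supercompact cardinal and $\mathrm{GCH}+V=\mathrm{HOD}$, depend on [1, Theorem 19]. That theorem requires a generic filter to meet certain external dense sets, defined using generic conditions for elementary submodels. After its proof the authors ask whether this requirement can be omitted.

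It can. We keep their idea of showing that every new function agrees with an old one on a set of measure one, but we derive this from a covering property.

Let $M$ be a transitive model of $\mathrm{ZFC}^-$, taken to include Collection and the well-ordering principle. Let $U$ be a normal $M$-ultrafilter on $\delta$ that is *weakly amenable*: $U\cap a\in M$ whenever $a\in M$ has size $\delta$ in $M$. Equivalently, the ultrapower has the same subsets of $\delta$ as $M$.

Write $\langle M_\xi,\delta_\xi,U_\xi\rangle$ for the iterated ultrapowers and $j_{\xi\eta}$ for the iteration maps, and put $j=j_{01}$. The structure is *iterable* if every $M_\xi$ is well-founded. We use the standard description of the iterates ([9]; [8, §19]):

- **(I1)** Every element of $M_\xi$ is $j_{0\xi}(f)(\alpha)$ for some $\alpha<\delta_\xi$ and some function $f\in M$ with domain $\delta$.
- **(I2)** $U_\xi$ consists of the sets $j_{0\xi}(E)(\alpha)$, where $\alpha<\delta_\xi$ and $E\in M$ is a function from $\delta$ to $U$.

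**Theorem 3.** *Let $\langle M,\delta,U\rangle$ be iterable. Suppose $j$ lifts to an elementary embedding $j^*:M[G]\to M_1[G_1]$ of set-generic extensions, with $j^*(G)=G_1$. Assume:*

*(a) $M[G]$ and $M_1[G_1]$ have the same subsets of $\delta$.*

*(b) For every $e:\delta\to\mathrm{Ord}$ in $M_1[G_1]$ there is $z:\delta\to\mathrm{Ord}$ in $M_1$ with $\operatorname{ran}e\subseteq\operatorname{ran}z$.*

*Let $U^*=\{B\in M[G]:B\subseteq\delta,\ \delta\in j^*(B)\}$. Then $j^*$ is the ultrapower map by $U^*$, and $\langle M[G],\delta,U^*\rangle$ is iterable. Its iterates are generic extensions $M_\xi[G_\xi]$, where $G_\xi$ is the image of $G$, and its iteration maps extend the $j_{\xi\eta}$.*

*Proof.* Every element of $M_1[G_1]$ has a name $j(t)(\delta)$ with $t\in M$, and so equals $j^*(\nu\mapsto t(\nu)_G)(\delta)$. Hence $j^*$ is the ultrapower map by $U^*$. Clearly $U\subseteq U^*$, and $U^*$ is weakly amenable by (a).

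Given $F:\delta\times\delta\to\mathrm{Ord}$ in $M[G]$, apply (b) to $e(\alpha)=j^*(F)(\alpha,\delta)$. We get $e=z\circ r$ with $z\in M_1$ and $r:\delta\to\delta$ in $M_1[G_1]$. By (a), $r\in M[G]$. Representing $z$ in the ultrapower gives $g:\delta\times\delta\to\mathrm{Ord}$ in $M$ with $z(\beta)=j(g)(\beta,\delta)$ for all $\beta<\delta$. Therefore
$$E(\alpha):=\{\nu<\delta:F(\alpha,\nu)=g(r(\alpha),\nu)\}\in U^*\quad\text{for all }\alpha<\delta,\tag{2}$$
and the whole sequence $E$ belongs to $M[G]$.

Now suppose the conclusion holds through stage $\xi$, and let $k:M[G]\to M_\xi[G_\xi]$ be the iteration map. By (I2), $U_\xi\subseteq U^*_\xi$. By (I1), every $f:\delta_\xi\to\mathrm{Ord}$ in $M_\xi[G_\xi]$ has the form $\nu\mapsto k(F)(\alpha,\nu)$, for some $F$ as above and some $\alpha<\delta_\xi$. By (2) and (I2), $f$ agrees on the set $k(E)(\alpha)\in U^*_\xi$ with
$$\nu\mapsto j_{0\xi}(g)\bigl(k(r)(\alpha),\nu\bigr).$$
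This function belongs to $M_\xi$, since $k(r)(\alpha)$ is just an ordinal. The same conclusion follows when $f$ takes values in any set belonging to $M_\xi$: enumerate that set by ordinals in $M_\xi$.

Thus $[f]_{U_\xi}\mapsto[f]_{U^*_\xi}$ embeds $M_{\xi+1}$ onto an $\in$-initial part of the new ultrapower that contains all its ordinals. The new ultrapower is therefore well-founded. After transitive collapse the embedding is the inclusion, so the new ultrapower map extends $j_{\xi,\xi+1}$.

Every function on $\delta_\xi$ in $M_\xi[G_\xi]$ has the form $\nu\mapsto t(\nu)_{G_\xi}$ with $t\in M_\xi$. By Łoś's theorem, $G_{\xi+1}$ is $M_{\xi+1}$-generic and the new ultrapower is $M_{\xi+1}[G_{\xi+1}]$.

Let $\xi$ be a limit. Each earlier $M_\eta$ is a transitive part of $M_\eta[G_\eta]$ with the same ordinals. Hence $M_\xi$ is an $\in$-initial part of the new direct limit with the same ordinals, and that limit is well-founded. Every element and every dense set comes from an earlier stage, so the limit is the generic extension $M_\xi[G_\xi]$. ∎

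Following [1], call $\mathbb P\in M$ *useful* if it is $\delta$-c.c. in $M$ and, in $M_1$, we have $j(\mathbb P)\cong\mathbb P*\dot{\mathbb R}$ with $\dot{\mathbb R}$ forced to be ${\le}\delta$-strategically closed. As usual, the factorization is understood to send $j(p)$ to $(p,1)$.

If $\mathbb P$ is useful and has hereditary size at most $\delta$ in $M$, then *every* lift satisfies (a) and (b). Indeed, the second factor adds no $\delta$-sequences of ordinals, so only $M_1[G]$ matters. Nice $\mathbb P$-names for subsets of $\delta$ are coded by subsets of $\delta$, which gives (a). A $\mathbb P$-name for an ordinal has at most $\delta$ possible values, which gives (b).

In [1, Theorem 19] the poset is useful and every set in $M$ has size at most $\delta$ there. So that theorem holds without its external genericity assumption. The general theorem of the third method follows.

**Corollary 4** ([1, Theorem 24]). *Suppose $\langle M,\delta,U\rangle$ is iterable, $V_\delta^M\in M$, and $\mathbb P\subseteq V_\delta^M$ is useful. Then some inner model satisfies every sentence forced by $\mathbb P$ over $V_\delta^M$.*

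*Proof.* Collapse a countable elementary substructure of $\langle M,\in,\delta,U\rangle$ containing $\mathbb P$. The result is iterable, because its iterates embed into those of $M$: apply the inverse collapse to the functions representing their elements from critical points. Usefulness is preserved, since by Łoś's theorem it is first-order in this structure. So we may assume that $M$, and hence $M_1$, is countable.

Choose an $M_1$-generic filter $G_1=G*H$ for $j(\mathbb P)$. Since $j[G]\subseteq G_1$, the map $j$ lifts, and Theorem 3 applies.

By the chain condition, $\delta$ is regular in $M[G]$ and its bounded subsets have names in $V_\delta^M$. By (a) and the usual argument for measurable cardinals, $\delta$ is a strong limit in $M[G]$. Hence $V_\delta^M[G]=V_\delta^{M[G]}$ is a model of ZFC and of the forced sentences. Its images under the iteration maps form an elementary chain of transitive models of heights $\delta_\xi$. Their union is the required inner model. ∎
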